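# The splitting number of a singular cardinal can exceed the cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\mathfrak s(\aleph_\omega)=\aleph_{\omega+1}$ holds in a ccc extension of $L$. This answers a question of Zapletal from 1997, and gives the largest value obtainable without large cardinals. From a supercompact cardinal, the same proof gives $\mathfrak s(\mu)=\mu^+$ at a singular $\mu$ of uncountable cofinality. We also show that the stationary splitting number of a regular cardinal can exceed both its splitting number and its bounding number. This answers questions of Fuchs–Minden and Schürz.

## 1. Introduction

A set $X\subseteq\mu$ *splits* $B\in[\mu]^\mu$ if $|B\cap X|=|B\setminus X|=\mu$. The *splitting number* $\mathfrak s(\mu)$ is the least size of a family such that every $B\in[\mu]^\mu$ is split by one of its members.

For regular uncountable $\kappa$, Suzuki [9] proved that $\mathfrak s(\kappa)>\kappa$ if and only if $\kappa$ is weakly compact. Zapletal [12] asked whether $\mathfrak s(\aleph_\omega)>\aleph_\omega$ is consistent. Fuchs and Minden [2] call this the main open problem of [12], and pose it for arbitrary singular cardinals. The best earlier results known to me are the following.

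* For singular $\mu$ we have $\mathfrak s(\mu)\le\mathfrak s(\operatorname{cf}\mu)$, with equality if $\mu$ is a strong limit [12, 2].
* Making $\mathfrak s(\operatorname{cf}\mu)$ large is not enough. Kamo obtained a model with $\mathfrak s(\aleph_0)>\aleph_\omega$ and $\mathfrak s(\aleph_\omega)=\aleph_1$ (see [12, Lemma 21]).
* The inequality $\mathfrak s(\aleph_\omega)>\aleph_{\omega+1}$ has large cardinal strength [12].
* From a supercompact cardinal, Fuchs and Minden [2] obtained a singular $\mu$ of uncountable cofinality at which the unbounded, stationary and thin variants of $\mathfrak s(\mu)$ exceed $\mu$. Their method does not apply to $\mathfrak s(\mu)$ itself.

The recent preprint [11] also studies $\mathfrak s(\mu)$ for singular $\mu$. Its full text was not available to me, and nothing below depends on it.

**Theorem A.** Assume $V=L$, and let $\Omega$ be a successor cardinal with $\aleph_\omega<\Omega<\aleph_{\omega_1}$. Some ccc poset of size $\Omega$ forces $\mathfrak s(\mu)=\mu^+$ for every singular $\mu<\Omega$. In particular, $\mathfrak s(\aleph_\omega)=\aleph_{\omega+1}$ is consistent relative to ZFC.

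**Theorem B.** Relative to a supercompact cardinal, it is consistent that $\sigma$ is supercompact and $\mathfrak s(\mu)=\mu^+$ for $\mu=\sigma^{+\sigma}$.

Some large cardinal assumption is necessary at uncountable cofinality, since $\mathfrak s(\mu)>\mu$ implies $\mathfrak s(\operatorname{cf}\mu)>\operatorname{cf}\mu$.

Let $\mathfrak s_{\rm stat}(\kappa)$ be the least size of a family that splits every stationary subset of $\kappa$ into two stationary sets. Fuchs and Minden end [2] by asking whether $\mathfrak s_{\rm stat}(\kappa)\le\mathfrak s(\kappa)$ must hold for regular uncountable $\kappa$. Schürz [7, Question 2.31] asks whether $\mathfrak b(\kappa)<\mathfrak s_{\rm stat}(\kappa)$ is consistent.

**Theorem C.** Let $\kappa$ be Laver-indestructibly supercompact and let $\lambda>\kappa^+$ be regular. In a cofinality-preserving extension,
$$\mathfrak s(\kappa)=\mathfrak b(\kappa)=\kappa^+<\lambda\le\mathfrak s_{\rm stat}(\kappa).$$

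**Method.** For Theorems A and B we iterate the natural forcing that diagonalizes a uniform ultrafilter on $\mu$. The difficulty is the chain condition. If one condition puts $\alpha$ into the new set and another promises that the new set stays inside $\dot X$, a common extension must force $\alpha\in\dot X$. This creates further obligations at earlier stages, and obligations coming from different stages can conflict.

We take the points $\alpha$ from special $\Delta$-systems of isomorphic models, called grids, which are aligned with square sequences. The main step, Theorem 9, shows that copying between the models of a grid is continuous, for all grids at once, in a topology of small weight. This rules out the conflicts.

Systems of isomorphic models are used to force partition relations in Shelah [8]. The codes of Section 3 are a variant of Todorcevic's $\rho_0$, and Lemma 3 is a form of his analysis of the full lower trace [10]. Theorem C is proved independently in Section 7.

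## 2. The ground model

In Sections 2–6, $\sigma$ is either $\omega$ or supercompact, and *small* means of size $<\sigma$. For Theorem A, read "finite" throughout.

Fix $\Omega=\sigma^{+\delta+1}$, where $\sigma\le\delta<\sigma^+$.

* A *level* is a cardinal in $[\sigma^+,\Omega]$. There are $\sigma$ levels.
* A level is *coded* if it is $\lambda^+$ for a level $\lambda$. Every other level is $\sigma^+$ or a singular limit cardinal.
* A *width* is a regular level $\theta$ with $\theta^{++}<\Omega$.

For a set $C$ of ordinals, $C(i)$ is its $i$-th element and $\operatorname{acc}(C)=\{\eta\in C:0<\eta=\sup(C\cap\eta)\}$.

Hypothesis **(H)** consists of the following statements.

**(H1)** $2^\lambda=\lambda^+$ for all $\lambda\ge\sigma$.

**(H2)** Each coded level $\lambda^+$ carries a sequence $\langle C_\zeta:\zeta<\lambda^+\text{ limit}\rangle$, where $C_\zeta$ is club in $\zeta$ and has order type at most $\lambda$. If $C_\zeta$ is not small, then $C_\eta=C_\zeta\cap\eta$ for all $\eta\in\operatorname{acc}(C_\zeta)$.

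**(H3)** If $\theta$ is a width and $Z\subseteq\theta^{++}$ is unbounded, then at level $\theta^{++}$ there is $j$ with $\operatorname{otp}(C_j)=\theta$ and $C_j(i+1)\in Z$ for all $i<\theta$.

**(H4)** If $\sigma>\omega$, then $\sigma$ remains supercompact after any $\sigma$-directed closed forcing.

We suppress the dependence of $C_\zeta$ on the level.

**Lemma 1.** For $\sigma=\omega$, (H) holds in $L$. For $\sigma>\omega$, it is consistent relative to a supercompact cardinal.

*Proof.* In $L$, GCH and every $\square_\lambda$ hold [3]. Rinot [6, Theorem B] proved that under GCH, for uncountable $\lambda$, the principle $\square_\lambda$ yields a $\square_\lambda$-sequence with the following property. For all unbounded $A_i\subseteq\lambda^+$ ($i<\lambda$) and every limit $\theta<\lambda$, some $C_j$ has order type $\theta$ and satisfies $C_j(i+1)\in A_i$ for all $i<\theta$. This gives the first assertion.

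For the second, start with GCH and a supercompact $\sigma$. Laver's preparation [4] gives (H1) and (H4). For a level $\lambda<\Omega$, let $\mathbb S_\lambda$ consist of the sequences $\langle C_\zeta:\zeta\le\gamma\rangle$, with $\gamma<\lambda^+$, that satisfy the requirements of (H2). Order them by end-extension.

This poset has size $\lambda^+$. It is $\sigma$-directed closed, because a small club can be put on top of a short increasing union. It is $(\lambda+1)$-strategically closed: at each limit, use the set of tops of one's earlier moves as the new club.

The generic sequence satisfies (H3) when $\lambda=\theta^+$. Indeed, given a name $\dot Z$ for an unbounded set, build descending conditions $p_i$ and a continuous increasing sequence $\zeta_i$, for $i\le\theta$. Choose $\zeta_{i+1}$ above the top of $p_i$, and choose $p_{i+1}$ to force $\zeta_{i+1}\in\dot Z$ and to have top above $\zeta_{i+1}$. At limit $i$, put $C_{\zeta_i}=\{\zeta_l:l<i\}$. Then $j=\zeta_\theta$ works.

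Iterate the $\mathbb S_\lambda$ in increasing order with full support. The part up to and including $\mathbb S_\lambda$ has a dense set of size $\lambda^+$, and the part from $\mathbb S_\lambda$ on adds no $\lambda$-sequences. The standard factor argument for such iterations (see [1]) shows that cofinalities and (H1) are preserved. Stages after $\mathbb S_\lambda$ add no subsets of $\lambda^+$, so (H3) persists. The iteration is $\sigma$-directed closed, so (H4) persists. ∎

Theorems A and B follow from Lemma 1 and the next theorem, whose proof occupies Sections 3–6.

**Theorem 2.** Assume (H). There is a $\sigma$-directed closed, $\sigma^+$-cc poset of size $\Omega$ that forces $\mathfrak s(\mu)=\mu^+$ for every singular $\mu<\Omega$ of cofinality $\sigma$.

## 3. Codes and rings

Fix a coded level $\Lambda=\lambda^+$. For $y<\zeta<\Lambda$, define a word $c_\zeta(y)\in\lambda^{<\omega}$ by recursion on $\zeta$.

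* If $\zeta=\eta+1$, put $c_\zeta(\eta)=\langle1\rangle$ and $c_\zeta(y)=\langle0\rangle^\frown c_\eta(y)$ for $y<\eta$.
* If $\zeta$ is a limit, let $\eta=\min(C_\zeta\setminus(y+1))$ and put $c_\zeta(y)=\langle\operatorname{otp}(C_\zeta\cap\eta)\rangle^\frown c_\eta(y)$.

Induction and (H2) give two facts.

**(C1)** If $y<y'<\zeta$, then $c_\zeta(y)$ and $c_\zeta(y')$ have different letters at some position. At the first such position, $c_\zeta(y)$ has the smaller letter.

**(C2)** Suppose $C_\zeta$ is not small and $\eta\in\operatorname{acc}(C_\zeta)$. Then $c_\eta=c_\zeta\restriction\eta$. Moreover, $y<\eta$ if and only if the first letter of $c_\zeta(y)$ is below $\operatorname{otp}(C_\eta)$.

Let $c,c'$ be word-valued functions on an interval $J$. A *table* for $c,c'$ is a small partition of $J$ into intervals $I$, together with words $u_I,v_I$, such that for each $y\in I$ there is a word $t$ with
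$$c(y)=u_I{}^\frown t,\qquad c'(y)=v_I{}^\frown t.$$

**Lemma 3.** For all $\eta,\zeta<\Lambda$ there is a table for $c_\zeta,c_\eta$ on $\min(\eta,\zeta)$.

*Proof.* Write $c\approx c'$ if a table exists. This is an equivalence relation. For transitivity, take a common refinement and use that two prefixes of one word are comparable. Also, $c\approx c'$ holds on $J$ if it holds on each piece of a small partition of $J$ into intervals.

Induct on $\max(\eta,\zeta)$, and assume $\eta<\zeta$. Put $\rho=0$ if $\zeta$ is a successor or $C_\zeta$ is small. Otherwise put $\rho=\sup(\operatorname{acc}(C_\zeta)\cap(\eta+1))$, so that $C_\zeta\cap[\rho,\eta)$ is finite.

On $\rho$ we have $c_\zeta=c_\rho\approx c_\eta$. The interval $[\rho,\eta)$ has a small partition into intervals on each of which $c_\zeta=\langle e\rangle^\frown c_{\zeta'}$, with $e$ and $\zeta'<\zeta$ fixed. On each of these, $c_{\zeta'}\approx c_\eta$ by induction. ∎

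A *ring* is a family of sets closed under differences and small unions. A *ring term* is a well-founded expression in these operations. We regard ring terms as elements of $H(\sigma)$.

Define a ring $\mathcal R_\Lambda\subseteq\mathcal P(\Lambda)$ for each level $\Lambda$.

* $\mathcal R_{\sigma^+}$ is generated by the ordinals below $\sigma^+$.
* If $\Lambda$ is a limit, $\mathcal R_\Lambda$ is generated by $\Lambda$ and the earlier rings.
* If $\Lambda=\lambda^+$ is coded, $\mathcal R_\Lambda$ is generated by the *boxes*
$$[\zeta;Y_0,\dots,Y_{l-1}]=\{y<\zeta:\ |c_\zeta(y)|\ge l\text{ and }c_\zeta(y)(m)\in Y_m\text{ for all }m<l\},$$
where $\zeta<\Lambda$, $0\le l<\omega$ and $Y_m\in\mathcal R_\lambda$.

The box with $l=0$ is $\zeta$, so every $\mathcal R_\Lambda$ contains all bounded intervals. If $\Lambda$ is regular, all members of $\mathcal R_\Lambda$ are bounded in $\Lambda$. A box commutes with differences and small unions in each argument $Y_m$.

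**Lemma 4.**

(a) If $\Lambda$ is coded, $z<\Lambda$ and $Y\in\mathcal R_\Lambda$, then $Y\cap z$ is in the ring generated by the boxes of the form $[z;\dots]$.

(b) If $\theta$ is a width and $Y\in\mathcal R_{\theta^{++}}$, there is a set $D$ of size at most $\theta$ such that every interval disjoint from $D$ is contained in $Y$ or disjoint from $Y$.

*Proof.* (a) If $c_z(y)=\langle e_0,\dots,e_{k-1}\rangle$, then (C1) gives
$$y=\bigcup_{m<k}[z;\{e_0\},\dots,\{e_{m-1}\},e_m].$$
So the ring in question contains all subintervals of $z$.

It suffices to treat $Y=[\zeta;Y_0,\dots,Y_{l-1}]$. Let $I,u,v$ be an entry of a table for $c_z,c_\zeta$. Then $Y\cap I$ is empty, equals $I$, or equals
$$I\cap[z;\{u(0)\},\dots,\{u(|u|-1)\},Y_{|v|},\dots,Y_{l-1}].$$

(b) The property is preserved by the ring operations, so consider a box. Its arguments have size at most $\theta$. Hence it is a union of at most $\theta$ sets of the form $\{y:c_\zeta(y)\text{ begins with }w\}$. By (C1), these sets are intervals. Let $D$ be the set of their endpoints. ∎

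## 4. Grids

Fix a large regular $\chi$. Let $\mathfrak H$ be $(H(\chi),\in)$ with a well-order, and with constants for $\sigma$, the levels and their $C$-sequences.

"Elementary" and "definable" refer to the logic $L_{\sigma,\sigma}$, which is first-order logic when $\sigma=\omega$. Definitions have no parameters unless indicated. We use these standard facts:

* There are $\sigma$ formulas, and every element of $H(\sigma)$ is definable.
* Witnesses can be chosen definably, using the well-order.
* Elementary submodels are closed under small sequences, and contain the elements of each of their small members.
* By (H1), a set whose size is a regular level lies in an elementary submodel of the same size.
* The union of an increasing $\sigma^+$-chain of elementary submodels is elementary.

**Definition.** Let $\theta$ be a width and put $\kappa=\theta^{++}$. A *grid of width $\theta$* is a tuple $\Gamma=(N,\langle\pi_i:i<\theta\rangle,r,a,j)$, with $a\in N$, that has the properties below. We write
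$$N_i=\pi_i[N],\qquad a_i=\pi_i(a),\qquad z_i^\Lambda=\sup(N_i\cap\Lambda),$$
and omit $\Lambda$ when it is clear.

**(G1)** $\theta\subseteq N\prec\mathfrak H$ and $|N|=\theta$. Each $\pi_i:N\to\mathfrak H$ is elementary, and $\pi_0$ is the identity.

**(G2)** The $a_i$ are distinct, $\theta^+<r<a_i<\kappa$, and $N_i\cap[r,a_i)=\emptyset$. Each $\pi_i$ is the identity on $N\cap r$.

**(G3)** For each coded $\Lambda\ge\kappa$ we have $\operatorname{cf}(z_i^\Lambda)=\sigma^+$, and cofinally many $z\in N\cap\Lambda$ satisfy $\pi_i(z)\in\operatorname{acc}(C_{z_i^\Lambda})$ for all $i$. If $\Lambda>\kappa$, then $z_i^\Lambda$ is independent of $i$.

**(G4)** At level $\kappa$, the function $c_{z_i}\restriction r$ is independent of $i$. Also $j<\kappa$, $\operatorname{otp}(C_j)=\theta$, and $\min(C_j\setminus a_i)=z_i$ for all $i$.

Since $|H(\theta^+)|=\theta^+$, (G2) implies
$$\pi_i(x)=x\quad\text{for all }x\in N\cap H(\theta^+).\tag{1}$$
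By (G4), at level $\kappa$ there are $e_i<\theta$ with
$$c_j(y)=\langle e_i\rangle^\frown c_{z_i}(y)\quad\text{for all }y\in[a_i,z_i).\tag{2}$$

**Lemma 5.** For every width $\theta$ and every $x\in H(\chi)$, there is a grid of width $\theta$ with $x\in N$ and $\pi_i(x)=x$ for all $i$.

*Proof.* Simultaneously for all $\alpha<\kappa$, build increasing chains $\langle M_\alpha^\epsilon:\epsilon<\sigma^+\rangle$ of elementary submodels of size $\theta$ that contain $\theta\cup\{x,\alpha\}$. Put into $M_\alpha^\epsilon$ the ordinals
$$\sup\bigcup_{\epsilon'<\epsilon}(M_\alpha^{\epsilon'}\cap\kappa)
\qquad\text{and}\qquad
\sup\bigcup_{\beta<\kappa,\ \epsilon'<\epsilon}(M_\beta^{\epsilon'}\cap\Lambda)\quad(\Lambda>\kappa\text{ coded}).$$
Let $M_\alpha=\bigcup_\epsilon M_\alpha^\epsilon$ and $\zeta_\alpha=\sup(M_\alpha\cap\kappa)$.

At each coded $\Lambda\ge\kappa$, the displayed ordinals form a club of type $\sigma^+$ in $z=\sup(M_\alpha\cap\Lambda)$. This club meets $\operatorname{acc}(C_z)$ cofinally. For $\Lambda>\kappa$ it is the same club for all $\alpha$.

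Using (H1), thin out to $\kappa$ indices so that the following hold.

* The $M_\alpha$ form a $\Delta$-system with root $R$. Put $r=\sup(R\cap\kappa)$.
* The structures $(M_\alpha,\ M_\alpha\cap\operatorname{acc}(C_{\zeta_\alpha}),\ (y)_{y\in R})$ are isomorphic.
* The sets $B_\alpha=(M_\alpha\cap\kappa)\setminus R$ are nonempty, and $\min B_\alpha$ exceeds both $r$ and the supremum of the earlier retained $\zeta_\beta$. This can be arranged because $\alpha\in M_\alpha$ and the $B_\alpha$ are pairwise disjoint.
* The function $c_{\zeta_\alpha}\restriction r$ is independent of $\alpha$. This can be arranged because it is determined by a table for $c_{\zeta_\alpha},c_r$, and there are only $\theta^+$ possible tables.

Apply (H3) to the set $Z$ of retained $\zeta_\alpha$, obtaining $j$. For $i<\theta$, let $N_i$ be the $M_\alpha$ with $\zeta_\alpha=C_j(1+i+1)$, and let $a_i=\min B_\alpha$. The preceding point $C_j(1+i)$ is in $Z$ or is a limit of $Z$, so it lies below $a_i$.

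Take $N=N_0$ and $a=a_0$, and let $\pi_i:N\to N_i$ be the isomorphism. Then (G1)–(G4) hold, and $x$ is fixed because $x\in R$. ∎

Fix a grid $\Gamma$ for the rest of this section. We describe how $\pi_iY$ depends on $i$.

**Lemma 6.** Let $\Lambda=\lambda^+\ge\kappa$ be coded and let $Y\in N\cap\mathcal R_\Lambda$. There are a ring term $\mathbf t$ and finite tuples $\bar Y^m$ from $N\cap\mathcal R_\lambda$ such that, for all $i$,
$$\pi_iY=\mathbf t\big(\langle[z_i;\pi_i\bar Y^m]\rangle_m\big).$$

*Proof.* Choose $z$ as in (G3) with $Y\subseteq z$. By Lemma 4(a) and elementarity, $N$ contains an expression for $Y$ in terms of boxes $[z;Y_0,Y_1,\dots]$. Apply $\pi_i$ to it.

Put $o=\operatorname{otp}(C_z)<\lambda$. By (C2), $\pi_iz=[z_i;\pi_io]$ and
$$[\pi_iz;\pi_iY_0,\pi_iY_1,\dots]=[z_i;\pi_i(Y_0\cap o),\pi_iY_1,\dots].\qquad∎$$

**Lemma 7.** For $Y\in N\cap\mathcal R_\kappa$ there is $Y^*\in\mathcal R_\kappa$ such that, for all $i$:

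(a) $\pi_iY\cap r=Y\cap r$;

(b) $[r,a_i)$ is contained in $\pi_iY$ if $r\in Y$, and is disjoint from $\pi_iY$ otherwise;

(c) $\pi_iY\cap[a_i,z_i)=Y^*\cap[a_i,z_i)$.

*Proof.* Apply Lemma 6 at level $\kappa$. By (1), $\pi_i\bar Y^m=\bar Y^m$. So (a) follows from (G4). By (2), (c) holds for
$$Y^*=\mathbf t\big(\langle[j;\theta,\bar Y^m]\rangle_m\big).$$

For (b), take $D\in N_i$ as in Lemma 4(b) for $\pi_iY$. Since $\theta\subseteq N_i$, we have $D\subseteq N_i$. By (G2), $[r,a_i)$ is therefore contained in $\pi_iY$ or disjoint from it. The first alternative holds exactly when $\pi_iY$ contains a nonempty final segment of $a_i$. By elementarity this is independent of $i$, and for $i=0$ it is equivalent to $r\in Y$. ∎

We take the least such $Y^*$, so that it is a definable function of $(\Gamma,Y)$.

**Lemma 8 (separation of variables).** Let $\Lambda$ be any level and let $Y\in N\cap\mathcal R_\Lambda$. Then $\langle\pi_iY:i<\theta\rangle$ is obtained by coordinatewise ring operations from sequences in $(\mathcal R_\Lambda)^\theta$, each of which is constant or definable from $\Gamma$.

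*Proof.* Induct on $\Lambda$. For $\Lambda\le\theta^+$, use (1). For $\Lambda=\kappa$, use Lemma 7 and the inclusion $\pi_iY\subseteq z_i$. At a limit level, express $Y$ inside $N$ in terms of the generators and apply the induction hypothesis.

Let $\Lambda=\lambda^+>\kappa$, and let $z$ be the common value of the $z_i^\Lambda$. By Lemma 6, it suffices to treat
$$\langle[z;\pi_iY_0,\dots,\pi_iY_{l-1}]:i<\theta\rangle.$$
Put $b=\lambda$ if $\lambda$ is a limit level, and $b=\sup_i z_i^\lambda<\lambda$ otherwise. Then $b$ belongs to $\mathcal R_\lambda$, is definable from $\Gamma$, and includes every $\pi_iY_m$.

Expand each argument by the induction hypothesis, and intersect all the sets that occur with $b$. Since boxes commute with the ring operations, we are reduced to a box in which each argument is contained in $b$ and is either constant or definable from $\Gamma$ as a sequence.

Such a box is the intersection of two boxes. In the first, replace the constant arguments by $b$. In the second, replace the remaining arguments by $b$. The first sequence of boxes is definable from $\Gamma$, and the second is constant. ∎

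## 5. The continuity theorem

**Theorem 9.** For $s<\sigma^+$, let $x_s\in H(\chi)$ and let $F_s\subseteq\Omega$ be small. There are $M\prec\mathfrak H$ containing every $x_s$ and $F_s$, and a topology on $M$, with these properties.

**(T1)** There is a base of size at most $\sigma$, and small intersections of open sets are open.

**(T2)** Definable sets are clopen, and definable unary functions are continuous.

**(T3)** For $\sigma^+$ many $s$, the members of $F_s$ have pairwise disjoint neighborhoods.

**(T4)** Let $\mathcal T$ be the set of triples $(\Gamma,i,x)\in M$ in which $\Gamma$ is a grid, $i$ is below its width, and $x$ belongs to its model $N$. Suppose $(\Gamma,i,x)\in\mathcal T$ and $O$ is a neighborhood of $\pi_i^\Gamma(x)$. Then there are neighborhoods $O_1$ of $(\Gamma,i)$ and $O_2$ of $(\Gamma,x)$ such that, for all $(\Gamma',i',x')\in\mathcal T$,
$$(\Gamma',i')\in O_1\ \text{ and }\ (\Gamma',x')\in O_2\quad\Longrightarrow\quad\pi_{i'}^{\Gamma'}(x')\in O.$$

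In (T4), the pairs are regarded as single points of $M$. The content of (T4) is that no joint information about $i'$ and $x'$ is required. We do not assume that being a grid is definable in $\mathfrak H$.

*Proof.* **Step 1: the model.** Let $M$ be the union of an increasing $\sigma^+$-chain of elementary submodels of size $\sigma^+$ that contain the given objects. At every coded level, put into each model the supremum of the union of the earlier models at that level.

For coded $\Lambda$, put $Z_\Lambda=\sup(M\cap\Lambda)<\Lambda$. As in Lemma 5, $M\cap\operatorname{acc}(C_{Z_\Lambda})$ is cofinal in $Z_\Lambda$. So (C2) gives
$$c_{Z_\Lambda}(y)\in M\quad\text{for all }y\in M\cap\Lambda.\tag{3}$$

**Step 2: colors.** Given $\phi_{\sigma^+}:\sigma^+\to\sigma$, define maps $\phi_\Lambda:\Lambda\to S_\Lambda$, with $|S_\Lambda|\le\sigma$, for all levels.

At a limit level, put $\phi_\Lambda(y)=(\lambda,\phi_\lambda(y))$, where $\lambda$ is the least level above $y$.

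At a coded level $\Lambda=\lambda^+$, let $S_\Lambda$ be the free group on the set $S_\lambda$. For a word $w\in\lambda^{<\omega}$, let $\|w\|\in S_\Lambda$ be the product, in order, of the generators $\phi_\lambda(w(m))$. Put
$$\phi_\Lambda(y)=\|c_{Z_\Lambda}(y)\|\quad\text{for }y<Z_\Lambda,$$
and $\phi_\Lambda(y)=1$ otherwise.

For each small $F\subseteq M\cap\Lambda$ there is a small $L\subseteq\sigma^+$ such that $\phi_\Lambda$ is injective on $F$ whenever $\phi_{\sigma^+}$ is injective on $L$. This follows by induction on $\Lambda$. At a coded level, apply the induction hypothesis to the set of letters of the words $c_{Z_\Lambda}(y)$ for $y\in F$, using (3).

Choose such an $L_s$ for each $F_s$, at level $\Omega$. Some $\sigma^+$ of the $L_s$ form a $\Delta$-system. Fix $\phi_{\sigma^+}$ that is injective on each of these. Then $\phi_\Omega$ is injective on $F_s$ for $\sigma^+$ many $s$.

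**Step 3: the topology.** For coded $\Lambda$ and $\zeta\in M\cap\Lambda$, put
$$g_\zeta(y)=\phi_\Lambda(y)\,\|c_\zeta(y)\|^{-1}\qquad(y<\zeta).$$
This function is constant on each interval of a table for $c_{Z_\Lambda},c_\zeta$. So it has only a small number of maximal intervals of constancy. Call their least elements the *breakpoints*, and list them increasingly as $\langle\xi_m(\zeta):m<n(\zeta)\rangle$.

For $Y\in\mathcal R_\Lambda$, put
$$\operatorname{inv}_\Lambda(\zeta,Y)=\Big\langle\big(g_\zeta(\xi_m(\zeta)),\ \text{the truth value of }\xi_m(\zeta)\in Y\big):m<n(\zeta)\Big\rangle.$$

An *observable* is a function of $x\in M$ of one of the following forms:

* the truth value of a formula at $x$;
* $\phi_\Lambda(h(x))$, with $h$ definable;
* $\operatorname{inv}_\Lambda(h(x),h'(x))$, with $h,h'$ definable.

A default value is used when the arguments are not of the right kind. There are $\sigma$ observables, and each takes at most $\sigma$ values.

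A basic open set prescribes the values of a small number of observables. Then (T1) and (T2) hold by construction, and (T3) follows from Step 2.

**Step 4: reduction of (T4).** Give $\mathcal T$ the coarsest topology that makes the maps $(\Gamma,i,x)\mapsto(\Gamma,i)$ and $(\Gamma,i,x)\mapsto(\Gamma,x)$ continuous. Call a function on an open part of $\mathcal T$ *tame* if it is locally constant. We must show that every observable of $\pi_ix$ is tame. We use three facts.

* Observables of $(\Gamma,i)$ and of $(\Gamma,x)$ are tame. In particular, the width $\theta$ is tame.
* A function of a small number of tame functions is tame.
* Substituting $h(\Gamma,x)$ for $x$ preserves tameness, if $h$ is definable and $h(\Gamma,x)\in N$.

The map $\pi_i$ preserves formulas and commutes with definable functions. So it suffices to prove, by induction on $\Lambda$, that
$$\phi_\Lambda(\pi_iy)\qquad\text{and, for coded }\Lambda,\qquad\operatorname{inv}_\Lambda(\pi_i\zeta,\pi_iY)\tag{4}$$
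are tame. Here $x$ is $y$ or $(\zeta,Y)$, respectively.

We work near a given triple, so $\theta$ and $\kappa=\theta^{++}$ are fixed. If $\Lambda\le\theta^+$, then $\pi_ix=x$ by (1), and (4) is tame. Limit levels follow directly from the induction hypothesis.

Suppose then that $\Lambda=\lambda^+\ge\kappa$. Write $z_i=z_i^\Lambda$ and $\xi_m=\xi_m(z_i)$. The number $n(z_i)$ and the values $g_{z_i}(\xi_m)$ are tame, because $z_i$ is a definable function of $(\Gamma,i)$.

**Claim.** For each $m$, the truth value of $\xi_m\in\pi_iY$ is a tame function of $(\Gamma,i,Y)$, where $Y\in N\cap\mathcal R_\Lambda$.

*Proof for $\Lambda>\kappa$.* Here $z_i=z_0$ is a definable function of $\Gamma$. At the given triple, Lemma 8 supplies a ring term $\mathbf t$, definable functions $U_k$ and sets $V_l$ such that, for all $i<\theta$,
$$\pi_iY=\mathbf t\big(\langle U_k(\Gamma,i)\rangle_k,\langle V_l\rangle_l\big),$$
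with all arguments in $\mathcal R_\Lambda$.

Fix $\mathbf t$ and the definitions of the $U_k$. The existence of such $V_l$ is then a definable property of $(\Gamma,Y)$, so it holds on a neighborhood of the triple. There we choose the $V_l$ definably from $(\Gamma,Y)$.

The truth value of $\xi_m\in U_k(\Gamma,i)$ is read from $\operatorname{inv}_\Lambda(z_0,U_k(\Gamma,i))$, which is an observable of $(\Gamma,i)$. The truth value of $\xi_m\in V_l$ is read from $\operatorname{inv}_\Lambda(z_0,V_l)$, which is an observable of $(\Gamma,Y)$. Together these determine whether $\xi_m\in\pi_iY$.

*Proof for $\Lambda=\kappa$.* There are four cases. The values $\operatorname{inv}_\kappa(z_i,W)$ for $W=r,\ a_i,\ a_i+1$ determine which case holds, so this is tame. We use Lemma 7.

1. *$\xi_m<r$.* By (G4), $g_{z_i}\restriction r=g_{z_0}\restriction r$, so $\xi_m=\xi_m(z_0)$. The answer is read from $\operatorname{inv}_\kappa(z_0,Y)$.
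2. *$r\le\xi_m<a_i$.* The answer is the truth value of $r\in Y$.
3. *$\xi_m=a_i$.* The answer is the truth value of $a\in Y$.
4. *$\xi_m>a_i$.* By (2), $g_{z_i}=g_j\cdot\|\langle e_i\rangle\|$ on $[a_i,z_i)$. So $g_{z_i}$ and $g_j$ have the same breakpoints in the open interval $J=(a_i,z_i)$. Hence $\xi_m=\xi_{m'}(j)$ for an index $m'$ determined by $\operatorname{inv}_\kappa(z_i,J)$ and $\operatorname{inv}_\kappa(j,J)$. Both are observables of $(\Gamma,i)$. The answer is read from position $m'$ of $\operatorname{inv}_\kappa(j,Y^*)$, which is an observable of $(\Gamma,Y)$.

This proves the Claim.

**Step 5: proof of (4).** Given $(\zeta,Y)\in N$, let $z>\zeta$ be the least ordinal as in (G3). Take the least table for $c_z,c_\zeta$. Denote its intervals by $I_l$, in increasing order, their least elements by $y_l$, and its words by $u_l,v_l$. These objects lie in $N$ and are definable functions of $(\Gamma,\zeta)$.

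Apply $\pi_i$ to the table. Since $c_{\pi_iz}=c_{z_i}\restriction\pi_iz$ by (C2), we obtain
$$g_{\pi_i\zeta}(y)=g_{z_i}(y)\,\|\pi_iu_l\|\,\|\pi_iv_l\|^{-1}\qquad\text{for }y\in\pi_iI_l.\tag{5}$$
The last two factors are tame by the induction hypothesis at $\lambda$.

Apply the Claim to the ordinals $y_l$, $y_l+1$ and $\zeta$, regarded as members of $\mathcal R_\Lambda$. It shows that the order relations and equalities among the $\xi_m$, the $\pi_iy_l$ and $\pi_i\zeta$ are tame.

Cut $\pi_i\zeta$ at all the points $\pi_iy_l$ and at all $\xi_m<\pi_i\zeta$. By (5), $g_{\pi_i\zeta}$ is constant on each piece, and the sequence of its values is tame. This sequence determines which cutting points are breakpoints of $g_{\pi_i\zeta}$.

Membership of each cutting point in $\pi_iY$ is also tame. For $\xi_m$ this is the Claim, and $\pi_iy_l\in\pi_iY$ is equivalent to $y_l\in Y$. Therefore $\operatorname{inv}_\Lambda(\pi_i\zeta,\pi_iY)$ is tame.

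Finally, for every $y\in M\cap\Lambda$ we have $\phi_\Lambda(y)=g_{y+1}(y)\,\|\langle1\rangle\|$, and $g_{y+1}(y)$ is the last group element listed in $\operatorname{inv}_\Lambda(y+1,\emptyset)$. So $\phi_\Lambda(\pi_iy)$ is tame too. This completes the induction and proves (T4). ∎

## 6. Proof of Theorem 2

### 6.1. The iteration

We recursively define posets $P_\beta$ for $\beta\le\Omega$. They will be $\sigma$-directed closed and $\sigma^+$-cc. Given $P_\gamma$ with these properties, choose the following objects.

1. A singular $\mu<\Omega$ of cofinality $\sigma$, and nice $P_\gamma$-names $\dot X_\xi$ ($\xi<\mu$) for subsets of $\mu$, with $\dot X_{2\xi+1}$ forced to be the complement of $\dot X_{2\xi}$. These are supplied by bookkeeping. The names are given by a function $A$ whose values are antichains: $\alpha\in X_\xi$ if and only if the generic filter meets $A(\alpha,\xi)$.
2. For each width $\theta<\mu$, a grid $\Gamma^\theta$ of width $\theta$ whose model contains $A$ and whose embeddings fix $A$. Such grids exist by Lemma 5. Write $a_i^\theta$ for the ordinals $a_i$ of $\Gamma^\theta$. The set $E$ of all the $a_i^\theta$ is a subset of $\mu$ of size $\mu$.
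3. A $P_\gamma$-name $\dot U$ for a uniform $\sigma$-complete ultrafilter on $\mu$ that contains $E$. For $\sigma>\omega$ this exists by (H4), since the filter $\{X:|E\setminus X|<\mu\}$ is $\sigma$-complete.

Let $\mathbf d_\gamma\in H(\chi)$ be the tuple consisting of $\gamma$, $P_\gamma$ and these objects. There are two kinds of *atoms of stage $\gamma$*:

* *points* $(\mathbf d_\gamma,0,\theta,i)$, where $\theta<\mu$ is a width and $i<\theta$;
* *promises* $(\mathbf d_\gamma,1,\tau,\xi)$, where $\tau<\mu$ is a width and $\xi<\tau$.

A point and a promise are *matched* if they have the same stage and $\tau\le\theta$. A *witness* for such a pair is a member of $A(a_i^\theta,\xi)$.

For a matched pair, the embedding $\pi_i$ of $\Gamma^\theta$ fixes $A$ and $\xi$. Since antichains have size at most $\sigma$, it follows that $A(a_0^\theta,\xi)\subseteq N$ and
$$A(a_i^\theta,\xi)=\{\pi_i(w):w\in A(a_0^\theta,\xi)\}.\tag{6}$$

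For a set $p$ of atoms, let $p\restriction\gamma$ be the set of its atoms of stage below $\gamma$. A *condition in $P_\beta$* is a small set $p$ of atoms of stages below $\beta$ such that, for every $\gamma<\beta$, the set $p\restriction\gamma$ belongs to $P_\gamma$ and forces:

* $\dot X_\xi\in\dot U$, for each promise of stage $\gamma$ in $p$;
* $a_i^\theta\in\dot X_\xi$, for each matched pair of stage $\gamma$ in $p$.

Larger sets are stronger conditions. The union of a small directed family of conditions is a condition. If $p\in P_\beta$ and $q\in P_\gamma$ extends $p\restriction\gamma$, then $q\cup p\in P_\beta$. Thus $P_\beta$ is $\sigma$-directed closed, and $P_\gamma$ is a complete suborder of $P_\beta$.

To continue the recursion, we must prove the chain condition for $P_\beta$, assuming it at earlier stages.

### 6.2. The chain condition

Call a set $S$ of atoms *closed* if every matched pair in $S$ has a witness that is a subset of $S$.

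**Lemma 10.** If $S$ is closed, then any two conditions of $P_\beta$ contained in $S$ have a closed common extension. Closed conditions are dense in $P_\beta$.

*Proof.* First suppose that $q$ is the union of a small family of conditions, and that $q$ is closed. We check by induction on $\gamma\le\beta$ that $q\restriction\gamma\in P_\gamma$. Once $q\restriction\gamma$ is a condition, it extends the restriction of each member of the family, so it forces the requirement on each promise of stage $\gamma$. It also extends a witness for each matched pair of that stage. Hence $q$ is a condition.

Now start with two conditions contained in $S$. For each matched pair in the current union that lacks a witness there, add a witness contained in $S$. Repeat this $\omega$ times. If $\sigma>\omega$, the resulting family is small. If $\sigma=\omega$, the process stops after finitely many rounds, because the largest stage of an unwitnessed pair strictly decreases. In both cases the union is a closed condition.

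For density, let $G$ be generic with $p\in G$. The set $\bigcup G$ is closed. Run the same construction inside it, starting from $p$. The resulting small family belongs to $V$, by $\sigma$-closure, and its union is a closed extension of $p$. ∎

**Lemma 11.** $P_\beta$ is $\sigma^+$-cc.

*Proof.* Let $p_s$, for $s<\sigma^+$, be closed conditions. Let $F_s$ be the set of stages that occur in $p_s$. Apply Theorem 9 with $x_s=p_s$.

If $O\subseteq M$ is open, then so is
$$[O]=\{x\in M:x\text{ is small and }x\subseteq O\}.$$
Indeed, having a given small size is a definable property, and the $m$-th element in the least enumeration of $x$ is a definable function of $x$.

By (T1) and (T3), we can choose $p=p_{s_0}$ with two properties:

* every neighborhood of $p$ contains $p_s$ for $\sigma^+$ many $s$;
* the stages $\gamma\in F_{s_0}$ have pairwise disjoint neighborhoods $W_\gamma$.

We choose an open neighborhood $O_b$ of each atom $b\in p$, by recursion on its stage $\gamma$. Put $T_\gamma=\bigcup\{O_b:b\in p\restriction\gamma\}$. We require:

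(i) Every atom in $O_b$ has the same kind and width as $b$, and its stage lies in $W_\gamma$.

(ii) If $b,b'\in p$ are a matched point and promise of stage $\gamma$, then every matched pair in $O_b\times O_{b'}$ has a witness contained in $T_\gamma$.

Requirement (i) can be met by (T2).

For (ii), let $b=(\mathbf d_\gamma,0,\theta,i)$ and $b'=(\mathbf d_\gamma,1,\tau,\xi)$. Since $p$ is closed, (6) gives $w\in A(a_0^\theta,\xi)$ with $\pi_i(w)\subseteq p\restriction\gamma$. Say $w$ is the $m$-th member in the least enumeration of this antichain in type at most $\sigma$. Apply (T4) to the triple $(\Gamma^\theta,i,w)$ and the neighborhood $[T_\gamma]$ of $\pi_i(w)$. This gives neighborhoods $O_1$ and $O_2$.

Both $\theta$ and $m<\sigma$ are definable. So $(\Gamma^\theta,i)$ is a definable function of $b$, and $(\Gamma^\theta,w)$ is a definable function of $b'$. The existence of the $m$-th member is a definable property of $b'$. Pull $O_1$ and $O_2$ back along these functions.

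For a matched pair taken from the resulting neighborhoods, the two functions return the same grid, because the two atoms have the same stage. So (T4) and (6) give a witness in $[T_\gamma]$. Each atom of $p$ occurs in only a small number of matched pairs, so we can intersect the neighborhoods obtained for them. This achieves (ii).

Let $T=\bigcup_{b\in p}O_b$, and let $S$ be the set of atoms of stage below $\beta$ that lie in $T$. Consider a matched pair in $S$, with members in $O_b$ and $O_{b'}$. By (i) and the disjointness of the $W_\gamma$, the atoms $b,b'$ have the same stage and are matched. By (ii), the pair has a witness contained in $S$. Thus $S$ is closed.

The neighborhood $[T]$ of $p$ contains $p_s$ for $\sigma^+$ many $s$. These conditions are subsets of $S$, so they are pairwise compatible by Lemma 10. ∎

This completes the recursion. The poset $P_\Omega$ has size $\Omega$ and preserves cofinalities.

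### 6.3. The lower bound

We have $\Omega^{<\Omega}=\Omega$. By the chain condition, any sequence of fewer than $\Omega$ nice $P_\Omega$-names for subsets of a fixed $\mu<\Omega$ is a sequence of $P_\gamma$-names for some $\gamma<\Omega$. So the bookkeeping can ensure the following. For every singular $\mu<\Omega$ of cofinality $\sigma$, each family of at most $\mu$ subsets of $\mu$ in the final model $V[G]$ is included among the sets $X_{2\xi}$ of some stage with that value of $\mu$.

Fix such a stage $\gamma$, and put
$$B=\{a_i^\theta:(\mathbf d_\gamma,0,\theta,i)\in\textstyle\bigcup G\}.$$

*The set $B$ has size $\mu$.* Let $p$ be a condition and let $K\in[\mu]^{<\mu}\cap V$. The condition $p\restriction\gamma$ forces that $\dot U$ contains $E\setminus K$ and every set promised by $p$ at stage $\gamma$. By $\sigma$-completeness, it forces that these sets have a common element. Extend $p\restriction\gamma$ to decide one, and add a corresponding point to $p$. By density, $B\not\subseteq K$.

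By the chain condition, every subset of $\mu$ of size $<\mu$ in $V[G]$ is covered by such a $K$. Hence $|B|=\mu$.

*No $X_{2\xi}$ splits $B$.* Given $p$, extend $p\restriction\gamma$ to force $\dot X_{\xi'}\in\dot U$ for some $\xi'\in\{2\xi,2\xi+1\}$. Since $\operatorname{cf}\mu=\sigma$, there is a width $\tau<\mu$ above $\xi'$ and above the widths of all points of stage $\gamma$ in $p$. We can therefore add the promise $(\mathbf d_\gamma,1,\tau,\xi')$. It forces
$$B\setminus X_{\xi'}\subseteq\{a_i^\theta:\theta<\tau,\ i<\theta\},$$
and the right side has size at most $\tau<\mu$.

Thus $\mathfrak s(\mu)>\mu$ in $V[G]$.

### 6.4. The upper bound

We show that $\mathcal P(\mu)\cap V$, which has size $\mu^+$, is a splitting family in $V[G]$.

Let $\dot e$ be a name for an injection from $\mu$ to $\mu$. Let $K_\alpha$ be the set of possible values of $\dot e(\alpha)$. By the chain condition, $|K_\alpha|\le\sigma$, and each ordinal belongs to at most $\sigma$ of the sets $K_\alpha$. So in $V$ there are $\mu$ indices whose sets $K_\alpha$ are pairwise disjoint.

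Divide these indices into two sets of size $\mu$. The union of the $K_\alpha$ over the first set is a ground-model set that splits the range of $\dot e$.

Hence $\mathfrak s(\mu)=\mu^+$. This proves Theorem 2, and with it Theorems A and B. ∎

## 7. Proof of Theorem C

Let $\kappa$ and $\lambda$ be as in Theorem C. We define new posets $P_\beta$ for $\beta\le\lambda$.

At stage $\gamma$, fix a $P_\gamma$-name $\dot U_\gamma$ for a normal measure on $\kappa$. The *columns of stage $\gamma$* are the ordinal $\gamma$ and the pairs $(\gamma,\dot X)$, where $\dot X$ is a nice name forced to belong to $\dot U_\gamma$.

A condition $p\in P_\beta$ is a function on fewer than $\kappa$ columns of stages below $\beta$. Each value $p(e)$ is a partial function from $\kappa$ to $\kappa$ of size $<\kappa$. We require that $p\restriction\gamma\in P_\gamma$ for $\gamma<\beta$, and also:

**(†)** If $e=(\gamma,\dot X)\in\operatorname{dom}p$, then $\gamma\in\operatorname{dom}p$. Moreover, for each $\alpha>0$ with $p(\gamma)(\alpha)=0$, either $p\restriction\gamma\Vdash\alpha\in\dot X$, or $p(e)(\eta)\ge\alpha$ for some $\eta<\alpha$.

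The order is coordinatewise extension. Unions witness $\kappa$-directed closure. So $\kappa$ remains supercompact, and the names $\dot U_\gamma$ exist. The poset is dense in the $<\kappa$-support iteration whose $\gamma$-th iterand $Q_\gamma$ is defined by (†), with "$\alpha\in X$" in place of the forcing statement.

A new column $e=(\gamma,\dot X)$ can be added to any condition by making its value at $0$ large. Any column can be extended by nonzero values. So the generic filter gives a total function $f_e:\kappa\to\kappa$ for every column $e$.

Say that $p$ has *length* $\ell$ if its ordinal columns have domain $\ell+1$ and its other columns have domain contained in $\ell$. Every condition has extensions of all sufficiently large lengths.

**(‡)** If $p$ has length $\ell$, and $q$ is a condition with $q(e)\supseteq p(e)$ on all common columns, then $p$ and $q$ are compatible.

To see this, take the coordinatewise union. In each column $(\gamma,\dot X)\in\operatorname{dom}p\setminus\operatorname{dom}q$, set the value at $\ell$ above the domains of all columns of $q$. For such a column, $p$ meets (†) for $\alpha\le\ell$, and the new value meets it for $\alpha>\ell$. For the columns of $q$, the condition $q$ already meets (†).

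By (‡) and the $\Delta$-system lemma, $P_\lambda$ is $\kappa^+$-cc. Hence it preserves cofinalities.

**The family $\{f_\gamma:\gamma<\kappa^+\}$ is unbounded.** Suppose some condition forces that $\dot f$ eventually dominates every member. For each $\gamma<\kappa^+$, choose an extension $p_\gamma$ of some length $\ell_\gamma$, with $\gamma\in\operatorname{dom}p_\gamma$, that forces $f_\gamma(\alpha)\le\dot f(\alpha)$ for all $\alpha>\ell_\gamma$.

Thin out to $\kappa^+$ conditions that have one length $\ell$, whose domains form a $\Delta$-system, and which agree on the root. Extend one of them to a condition $q$ that decides $\dot f(\ell+1)=\rho$. Choose a retained $\gamma\notin\operatorname{dom}q$ such that $\operatorname{dom}p_\gamma\cap\operatorname{dom}q$ is the root.

The common extension of $p_\gamma$ and $q$ constructed in (‡) leaves $f_\gamma(\ell+1)$ undefined. Setting it to $\rho+1$ gives a contradiction.

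Thus $\mathfrak b(\kappa)=\kappa^+$. Raghavan and Shelah [5] proved that $\mathfrak s(\kappa)\le\mathfrak b(\kappa)$ for every regular uncountable $\kappa$. Since $\kappa$ is weakly compact, Suzuki's theorem now gives $\mathfrak s(\kappa)=\kappa^+$.

**The set $S_\gamma=\{\alpha>0:f_\gamma(\alpha)=0\}$ is stationary.** We adapt the normality argument of Kamo and Fuchs–Minden (see [2]). Work in $V[G_\gamma]$, with a condition $q_0\in Q_\gamma$ and a name $\dot C$ for a club. Build a descending sequence $\langle q_\nu:\nu<\kappa\rangle$, taking unions at limits, such that $q_{\nu+1}$ forces a specified $\eta_\nu>\nu$ into $\dot C$.

By normality of $U_\gamma$, there is a limit $\alpha<\kappa$ such that, for all $\nu<\alpha$:

* $\eta_\nu<\alpha$;
* every column of $q_\nu$ has domain contained in $\alpha$;
* $\alpha\in X$ for every column $(\gamma,\dot X)$ of $q_\nu$.

We may then extend $q_\alpha$ by setting $f_\gamma(\alpha)=0$. This forces $\alpha\in S_\gamma\cap\dot C$. The rest of the iteration is $\kappa$-closed, so $S_\gamma$ remains stationary.

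Finally, let $X\in U_\gamma$, and let $\dot X$ be a name for it that indexes a column. By (†), $S_\gamma\setminus X$ misses the club of closure points of $f_{(\gamma,\dot X)}$. So no set in $V[G_\gamma]$ splits $S_\gamma$ into two stationary sets. Every family of fewer than $\lambda$ subsets of $\kappa$ is contained in some $V[G_\gamma]$. Therefore $\mathfrak s_{\rm stat}(\kappa)\ge\lambda$. ∎

## References

1. J. Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer, 2010.
2. G. Fuchs and K. Minden, *Split principles*, arXiv preprint, first posted 2017.
3. R. B. Jensen, *The fine structure of the constructible hierarchy*, Ann. Math. Logic 4 (1972).
4. R. Laver, *Making the supercompactness of κ indestructible under κ-directed closed forcing*, Israel J. Math. 29 (1978).
5. D. Raghavan and S. Shelah, *Two inequalities between cardinal invariants*, Fund. Math. 237 (2017).
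6. A. Rinot, *The Ostaszewski square, and homogeneous Souslin trees*, Israel J. Math. 199 (2014); arXiv:1105.2944.
7. J. P. Schürz, *Cardinal characteristics on κ modulo non-stationary*, arXiv:2105.07746.
8. S. Shelah, *Strong partition relations below the power set: consistency; was Sierpiński right? II*, arXiv:math/9201244.
9. T. Suzuki, *About splitting numbers*, Proc. Japan Acad. Ser. A 74 (1998).
10. S. Todorcevic, *Walks on Ordinals and Their Characteristics*, Birkhäuser, 2007.
11. A. F. Uribe-Zapata, *Splitting number at singular cardinals*, arXiv:2611.15620.
12. J. Zapletal, *Splitting number at uncountable cardinals*, J. Symbolic Logic 62 (1997), 35–42.
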